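\documentclass[12pt]{article}
\usepackage{fullpage,mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\DeclareMathOperator{\len}{len}

\title{Minimum Energy Scheduling by Counting Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ jobs with release times and deadlines, to be processed with preemption and migration on $m$ processors that can be put to sleep. An active processor spends one unit of energy per time slot, and every wake-up costs $q$ units. Antoniadis, Kumar and Kumar showed that the minimum energy can be approximated within a factor of $2$ in pseudo-polynomial time, and within $2+\epsilon$ in polynomial time.

We give a short and self-contained proof of their theorem which also removes the $\epsilon$. We round a small linear program to a skeleton that is at most one processor short of being feasible. A single maximum flow locates the regions in which it needs repair. If a region contains at least two endpoints of skeleton intervals, these pay for one more wake-up. Otherwise it suffices to stretch one interval. The result is a polynomial-time $2$-approximation algorithm, and the same argument recovers their bound of $2$ on the integrality gap.
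\end{abstract}

\section{Introduction}

A processor that has nothing to do still draws power, and modern hardware therefore offers a \emph{power-down mechanism}: an idle processor can be put to sleep, at the price of waking it up later. When jobs have some slack, the scheduler decides where the idle periods fall, and it can save energy by gathering them into a few long ones. We study this problem on parallel processors, denoted $m|r_j;\overline{d}_j;\mathrm{pmtn}|E$ in Graham's notation.

For a \emph{single processor}, Irani, Shukla and Gupta~\cite{ISG} gave a greedy $2$-approximation algorithm, and Baptiste, Chrobak and D\"urr~\cite{BCD} an exact dynamic program. In the \emph{multi-processor} setting the first constant factor, $3+\epsilon$, was obtained by Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} by rounding a linear program (LP). Antoniadis, Kumar and Kumar~\cite{AKK} then introduced \emph{skeletons}, and used them to strengthen the LP and reach a factor of $2+\epsilon$. To our knowledge this is still the best guarantee (see~\cite{B26}), and theirs is the only proof of it. The purpose of this paper is to give a simpler one.

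\subsection{Formal Problem Statement and Preliminaries}

Each job $j$ has an integer release time $r_j$, deadline $d_j$ and processing time $p_j\ge1$. A feasible \emph{schedule} processes $j$ in $p_j$ distinct time slots $[t,t+1]$, $t\in\mathbb Z$, inside its \emph{span} $[r_j,d_j]$. In any slot, each of the $m$ processors is either active or asleep, and an active processor can process one job. All processors are initially asleep. The \emph{energy} of a schedule is its total active time plus $q\ge 0$ times its number of wake-ups. We assume that a feasible schedule exists. Let $P=\sum_jp_j$, let $\OPT$ be the energy of a fixed optimal schedule, and let $Q$ be the part of it spent on wake-ups. Note that $P+Q\le\OPT$.

Intervals are closed and may be single points. Two intervals \emph{overlap} if they share a point. Let $t_0<t_1<\dots<t_N$ be the distinct release times and deadlines. For $1\le i\le N$ we call $C_i=[t_{i-1},t_i]$ a \emph{cell} and denote its length by $\ell_i$.

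We use the classical flow formulation of feasibility~\cite{Horn}. An \emph{assignment} $f$ gives each job $j$ a volume $f(j,i)\in[0,\ell_i]$ in every cell $C_i$ of its span and no volume elsewhere, with $\sum_if(j,i)\le p_j$. It \emph{completes} $j$ if equality holds. The \emph{load} of $C_i$ is $\sum_jf(j,i)$. Given integers $c_i\ge0$, the assignments with loads at most $c_i\ell_i$ are the flows in the network
\[
\text{source}\xrightarrow{\ p_j\ }j\xrightarrow{\ \ell_i\ }C_i\xrightarrow{\ c_i\ell_i\ }\text{sink},
\]
in which the middle arc is present when $C_i\subseteq[r_j,d_j]$. A set of jobs \emph{fits} the capacities $c_i$ if such an assignment completes all of them. By integrality of flows, this assignment can be taken to be integral.

An integral assignment with loads at most $c_i\ell_i$ can be processed with at most $c_i$ jobs in each slot of $C_i$, by McNaughton's rule~\cite{McN}: write the volumes one after another into $c_i$ rows of $\ell_i$ slots. Since no volume exceeds $\ell_i$, no job receives the same slot twice.

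Finally, for $W=[t_a,t_b]$ with $a<b$, let $k(W)\le m$ be the least number of processors on which the jobs with span inside $W$ can be scheduled. These $O(n^2)$ numbers can be computed by maximum flows and binary search.

\subsection{Our Contribution}

We prove the main result of~\cite{AKK} in the following form.

\begin{theorem}\label{thm:main}
A feasible schedule of energy at most $\OPT+P+Q\le2\,\OPT$ can be computed deterministically, in time polynomial in the binary length of the input.
\end{theorem}

This contains both the polynomial-time $(2+\epsilon)$-approximation and the pseudo-polynomial $2$-approximation of~\cite[Theorems~5 and~6]{AKK}. The accompanying statement about their LP follows from the same lemmas.

\begin{theorem}\label{thm:gap}
The LP relaxation of~\cite{AKK} has integrality gap at most $2$.
\end{theorem}

\paragraph*{The Simplification.}
The proof in~\cite{AKK} solves a second LP to select a special fractional optimum, and establishes its structure by a perturbation argument about sets of maximum deficiency. It then passes through three intermediate solutions, using uncrossing and the integrality of a further LP. It concludes with the iterative extension algorithm and the time discretization of~\cite{AGKK}.

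We instead round first and repair afterwards. In Section~\ref{sec:skeleton} we round an arbitrary optimum of one LP. This LP is indexed by cells, so no discretization is needed. In Section~\ref{sec:convert} we repair the result using one maximum flow. The intervals are integral by then, and an elementary fact takes the place of the structural analysis: an interval that overlaps $W$ either contains $W$ or has an endpoint in $W$. Apart from the preliminaries above, we use only that linear programs and maximum flows can be solved in polynomial time.

\paragraph*{Ideas from Earlier Work.}
Skeletons and the overlap constraints of the LP are due to~\cite{AKK}. So are the ideas of scaling the wake-up cost, of adding one processor over a busy stretch, and of pushing work to the two ends of a gap. Our rounding is the round-robin decomposition of~\cite{AGKK}, written in terms of cumulative counts. The minimum cut that we use, the one closest to the source, also drives their extension algorithm.

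\subsection{Further Related Work}

Bidlingmaier~\cite{B23} extended the greedy algorithm of~\cite{ISG} to parallel processors. It needs no LP, and has the weaker guarantee $2\,\OPT+P$. A recent preprint by the same author~\cite{B26} shows that the problem is NP-hard for binary-encoded inputs, already on two processors. For unit processing times, Demaine et al.~\cite{DGHSZ} gave an exact polynomial-time algorithm.

\section{Computing a Nearly Feasible Skeleton}\label{sec:skeleton}

The goal of this section is to find a cheap collection of intervals that is close to being feasible. For a multiset $S$ of intervals, let $|S|$ be their number, $\len(S)$ their total length, and $S_i$ the number of them that contain the cell $C_i$.

\begin{definition}
A multiset $S$ of intervals with endpoints in $\{t_0,\dots,t_N\}$ is a \textbf{skeleton} if $S_i\le m$ for all $i$, and every $W=[t_a,t_b]$ with $a<b$ overlaps at least $k(W)$ intervals of $S$. It is \textbf{nearly feasible} if the set of all jobs fits the capacities $\min(S_i+1,m)$.
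\end{definition}

This asks for less than the multi-processor skeletons of~\cite{AKK}. In particular, the intervals overlapping $W$ need not have a common point.

In the following LP, $u_i$ and $v_i$ stand for the numbers of wake-ups and of shutdowns that have happened so far, averaged over the cell $C_i$. The objective counts every wake-up twice, because the repair may double their number.
\begin{align}
\text{minimize}\quad&\sum_{i=1}^N\ell_i(u_i-v_i)+2q\,u_{N+1}\notag\\
\text{subject to}\quad&0=u_0\le\dots\le u_{N+1},\qquad 0=v_0\le\dots\le v_{N+1}=u_{N+1},\label{lp:mono}\\
&u_{b+1}-v_a\ge k([t_a,t_b])\qquad(0\le a<b\le N),\label{lp:overlap}\\
&\textstyle\sum_jf(j,i)\le\ell_i(u_i-v_i)\le\ell_i\,m\qquad(1\le i\le N),\label{lp:load}\\
&f\text{ is an assignment that completes every job.}\label{lp:jobs}
\end{align}
It has $O(n^2)$ variables and constraints. Let $\lambda$ denote its optimal value.

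\begin{lemma}\label{lem:relax}
$\lambda\le\OPT+Q$.
\end{lemma}

\begin{proof}
Consider the maximal active intervals of the processors in the optimal schedule. They lie in $[t_0,t_N]$. Set $u_0=v_0=0$, and let $u_{N+1}=v_{N+1}$ be the number of these intervals. For $1\le i\le N$, let $u_i$ and $v_i$ be the averages, over real $t\in C_i$, of the numbers of intervals that start before $t$ and that end before $t$, respectively. Let $f(j,i)$ be the volume of $j$ processed in $C_i$. Then \eqref{lp:mono} and \eqref{lp:jobs} hold. Moreover $\ell_i(u_i-v_i)$ is the total active time in $C_i$, which gives \eqref{lp:load} and an objective value of $(\OPT-Q)+2Q$.

An interval overlapping $[t_a,t_b]$ contributes $1$ to $u_{b+1}$ and $0$ to $v_a$, and there are at least $k([t_a,t_b])$ such intervals. Any other interval contributes at least as much to $u_{b+1}$ as to $v_a$. This gives \eqref{lp:overlap}.
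\end{proof}

\begin{lemma}\label{lem:round}
A nearly feasible skeleton $S$ with $\len(S)+2q|S|\le\lambda$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Take an optimal solution of the LP, choose $\theta\in[0,1)$ uniformly at random, and set
\[
U_i=\lfloor u_i+\theta\rfloor,\qquad V_i=\lfloor v_i+\theta\rfloor\qquad(0\le i\le N+1).
\]
Every difference $U_i-V_{i'}$ equals $u_i-v_{i'}$ rounded up or down. Hence $U$ and $V$ satisfy \eqref{lp:mono} and \eqref{lp:overlap}, and $0\le U_i-V_i\le m$.

Let $S$ consist of intervals $I_h$, $1\le h\le U_{N+1}$, where $I_h$ starts at the last $t_i$ with $U_i<h$ and ends at the last $t_i$ with $V_i<h$. This is an interval, possibly a single point, because $V_i\le U_i$. It starts no later than $t_i$ iff $h\le U_{i+1}$, and it ends no earlier than $t_i$ iff $h>V_i$. Therefore $S_i=U_i-V_i$, and exactly $U_{b+1}-V_a$ intervals overlap $[t_a,t_b]$. So $S$ is a skeleton. Since $u_i-v_i\le\min(S_i+1,m)$, the assignment $f$ shows that it is nearly feasible.

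The expectations of $U_i$ and $V_i$ are $u_i$ and $v_i$, so that of $\len(S)+2q|S|$ is $\lambda$. Each $U_i$ and each $V_i$ changes at most once as $\theta$ runs through $[0,1)$. We can therefore try all $O(n)$ outcomes and keep the best. Each outcome has $O(n)$ distinct intervals, which we store with their multiplicities.
\end{proof}

\section{Converting the Skeleton into a Feasible Schedule}\label{sec:convert}

In this section we show that a nearly feasible skeleton can be made feasible by adding at most $P$ to its length and at most doubling its number of intervals.

\begin{lemma}\label{lem:convert}
Given a nearly feasible skeleton $S$, a feasible schedule of energy at most $\len(S)+2q|S|+P$ can be computed in polynomial time.
\end{lemma}

The proof has two phases. In the \emph{repair phase} we borrow one processor wherever $S$ has none, and enlarge $S$ so that all jobs can be completed. In the \emph{packing phase} we dispose of the borrowed processor.

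\subsection{Repair Phase}

Let $c_i=\max(S_i,1)\le m$, and let $f$ be an integral maximum flow for these capacities. Call a job or a cell \emph{critical} if it is reachable from the source in the residual network. The sink is not reachable, and no residual arc leaves the reachable set. Hence:
\begin{itemize}
\item[(a)] $f$ completes every non-critical job;
\item[(b)] a critical cell $C_i$ has load $c_i\ell_i$, all of which comes from critical jobs;
\item[(c)] a critical job $j$ has $f(j,i)=\ell_i$ in every non-critical cell $C_i$ of its span.
\end{itemize}
A \emph{region} is a connected component of the union of the spans of the critical jobs. Thus the regions are pairwise disjoint closed intervals, and every critical cell lies in one of them. By (b) and (c), every cell $C_i$ inside a region has load at least $\ell_i$. Writing $P_0$ for the total load of $f$ outside the regions, we obtain
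\begin{equation}\label{eq:volume}
P_0+\sum_{\text{regions }W}|W|\le P.
\end{equation}

The intervals of $S$ have $2|S|$ endpoints, counted with multiplicity; a single-point interval contributes two. For each region $W$ we count how many of these endpoints lie in $W$, and apply one of two rules.
\begin{itemize}
\item \textbf{At least two endpoints.} Add $W$ as a new interval.
\item \textbf{At most one endpoint.} If some interval has an endpoint in $W$, stretch that interval to its union with $W$.
\end{itemize}
Let $S'$ be the resulting multiset. As the regions are disjoint, the first rule is applied at most $|S|$ times. Either rule adds at most $|W|$ to the total length. Hence
\begin{equation}\label{eq:cost}
|S'|\le2|S|\qquad\text{and}\qquad\len(S')\le\len(S)+\sum_{\text{regions }W}|W|.
\end{equation}
Call a cell $C_i$ \emph{covered} if $S'_i\ge1$.

\begin{claim}\label{clm:repair}
There is an integral assignment that completes all jobs, in which every covered cell $C_i$ has load at most $\min(S'_i,m)\,\ell_i$, every uncovered cell $C_i$ has load at most $\ell_i$, and the uncovered cells have total load at most $P_0$.
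\end{claim}

\begin{proof}
We first show that the cells of each region $W$ are covered, and that the critical jobs with span in $W$ fit the capacities $\min(S'_i,m)$. Under the first rule, $S'_i=S_i+1$ throughout $W$, which suffices because $S$ is nearly feasible. Under the second rule, every interval of $S$ that overlaps $W$ either contained $W$ already or has been stretched to contain it. As $S$ is a skeleton, $\min(S'_i,m)\ge k(W)\ge1$ throughout $W$, which suffices by the definition of $k(W)$.

Different regions share no cells. So there is an integral assignment $g$ of the critical jobs alone that completes them with loads at most $\min(S'_i,m)\,\ell_i$. Assign the critical jobs according to $g$ and all others according to $f$. By (a), every job is completed.

A critical cell is covered, and by (b) it now carries only the load of $g$, as required. In a non-critical cell $C_i$ no volume has increased, since by (c) the critical jobs already had the largest volume allowed there. Its load is therefore at most $c_i\ell_i$. Here $c_i\le\min(S'_i,m)$ if $C_i$ is covered, and $c_i=1$ otherwise. Finally, the uncovered cells lie outside the regions, where the total load is still $P_0$.
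\end{proof}

\subsection{Packing Phase}

Apply McNaughton's rule to the assignment of Claim~\ref{clm:repair}. A \emph{gap} is a connected component of the set of real numbers that lie in no interval of $S'$. The gaps contain at most $P_0$ units of work, and at most one unit in each slot.

Consider a gap $(a,b)$, where $a$ or $b$ may be infinite. The span of every job $j$ overlaps an interval of $S$, because $k([r_j,d_j])\ge1$. So if $j$ is processed in the gap, then its span contains $a$ or $b$. Take the units of work in the gap whose spans contain $a$, and move them, in their present order, to the first slots of the gap. In the same way, move the other units to the last slots of the gap. The two groups do not collide, since the gap has at least as many slots as units. Each unit moves towards a point of its own span without passing it, and hence stays within its span.

Now extend an interval ending at $a$ over the first group, and an interval starting at $b$ over the second, ignoring an empty group. Doing so in every gap creates no new interval and adds at most $P_0$ to the total length. By \eqref{eq:volume} and \eqref{eq:cost}, the resulting multiset $S''$ satisfies
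\[
|S''|\le2|S|\qquad\text{and}\qquad\len(S'')\le\len(S)+P.
\]

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
Let $y_t$ be the number of intervals of $S''$ containing the slot $[t,t+1]$. After the two phases, all jobs are completed and at most $\min(y_t,m)$ of them are processed in this slot. We thus obtain a feasible schedule by keeping exactly the processors $1,\dots,\min(y_t,m)$ active in it. The total active time is at most $\len(S'')$. The number of wake-ups at time $t$ is at most $\max(y_t-y_{t-1},0)$, which is at most the number of intervals of $S''$ starting at $t$. The energy is therefore at most
\[
\len(S'')+q|S''|\le\len(S)+2q|S|+P.
\]

For the running time we may assume $m\le n$, as further processors are never needed. Each of $f$ and $g$ is found by one maximum flow computation on $O(n)$ nodes. McNaughton's rule produces $O(n^2)$ contiguous pieces of work, and the packing phase moves each piece as a whole. So the slots never have to be listed individually, and the running time is polynomial.
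\end{proof}

\section{The Approximation Factor and the Integrality Gap}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:round} and~\ref{lem:convert} give, in polynomial time, a feasible schedule of energy at most $\lambda+P$. By Lemma~\ref{lem:relax} this is at most $\OPT+Q+P\le2\,\OPT$.
\end{proof}

The LP of~\cite[Section~6]{AKK} puts a weight $x_I\ge0$ on each interval $I\subseteq[t_0,t_N]$ with distinct integer endpoints, and minimizes $\sum_Ix_I(|I|+q)$ under three conditions. First, the total weight $m_t$ of the intervals containing the slot $[t,t+1]$ is at most $m$. Second, the volume of each job is distributed fractionally over the slots of its span, at most one unit per slot, so that the slot $[t,t+1]$ receives at most $m_t$ units in total. Third, the intervals overlapping any integer interval $W$ have total weight at least $\kappa(W)$, the least number of processors to which a feasible schedule of all the jobs can be confined during $W$. Such a schedule processes in $W$ every job with span inside $W$, so $\kappa(W)\ge k(W)$ for $W=[t_a,t_b]$.

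\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $x$ be a feasible solution, and write its cost as $A+B$, where $A=\sum_Ix_I|I|$ and $B=q\sum_Ix_I$. The second condition gives $P\le A$. Define $u$, $v$ and $f$ as in the proof of Lemma~\ref{lem:relax}, now counting each interval $I$ with weight $x_I$. Then \eqref{lp:mono} holds as before, the first two conditions give \eqref{lp:load} and \eqref{lp:jobs}, and the third gives \eqref{lp:overlap}. Hence $\lambda\le A+2B$. By Lemmas~\ref{lem:round} and~\ref{lem:convert} there is a feasible schedule of energy at most $A+2B+P\le2(A+B)$.
\end{proof}

\end{document}
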